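\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usetikzlibrary{calc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\conv}{conv}

\begin{document}
\title{Convex disks with dense packings and no thin coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
W.~Kuperberg \cite{kup13} asked if Ismailescu's bound $\vartheta\le 1+\frac54\sqrt{1-\delta}$ is valid for the covering density $\vartheta$ and the packing density $\delta$ of every convex disk. We construct nonagons for which it fails, even with $\frac54$ replaced by any constant less than $2$. It fails for lattice and translative densities as well. For these we prove that every convex disk satisfies $\sqrt{\vartheta}\le 1+\sqrt{(1-\delta)/2}$, and that the factor $\frac12$ is the best possible.
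\end{abstract}

\section{Introduction}
A convex disk $K$ is a compact convex set in the plane with non-empty interior. Let $\delta(K)$ be the density of a densest packing, and $\vartheta(K)$ that of a thinnest covering, by congruent copies of $K$. We add the subscript $T$ if only translates are allowed, and $L$ if only lattice arrangements are allowed. D.~Ismailescu \cite{ism} proved that
\[
1-\delta_L(K)\le \vartheta_L(K)-1\le \tfrac54\sqrt{1-\delta_L(K)}
\]
for every centrally symmetric $K$.

Kuperberg \cite[Q7]{kup13} asked whether these bounds remain true for all convex disks and for congruent copies. Our subject is the upper bound, which says how well a good packer must cover.

\begin{question}\label{q}
(Kuperberg) Does $\vartheta(K)\le 1+\frac54\sqrt{1-\delta(K)}$ hold for every convex disk $K$?
\end{question}

In \cite{kup13} the bounding curve is also written with $1$ in place of $\frac54$. Our examples refute both versions.

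For general disks Kuperberg \cite{kup87} proved $3\vartheta\le4\delta$, which is weak when $\delta$ is close to $1$. Ismailescu and Kim \cite{ik} strengthened the lower bound in the symmetric case to $\delta_L\vartheta_L\ge1$. Sriamorn and Xue \cite{sx} studied such inequalities for the special class of quarter-convex disks. For lattices, the standard argument of fitting a small homothetic copy of $-K$ into a gap of the packing gives $\sqrt{\vartheta_L}\le\sqrt{\delta_L}+\sqrt{1-\delta_L}$, and so Ismailescu's bound with the constant $2$.

We answer Question \ref{q} in the negative (Theorem \ref{t:cong}). The examples are small perturbations of hexagonal tiles. Three corners are cut off, which wastes an area of second order in a packing and forces an overlap of first order in every covering. For lattices and translates we also find the correct replacement for the bound (Theorems \ref{t:trans} and \ref{t:upper}). In particular, as $K$ ranges over the convex disks with $\delta_L(K)<1$,
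\[
\limsup_{\delta_L(K)\to1}\frac{\vartheta_L(K)-1}{\sqrt{1-\delta_L(K)}}=\sqrt2,
\]
and the same holds for translates. For congruent copies we show that the corresponding limit is at least $2$, but we do not determine it.

\section{Results}
The area of a set $U$ is written $|U|$, and $D(x,R)$ is the closed circular disk with centre $x$ and radius $R$. The density of a covering $\{K^j\}$ is the lower limit of $\sum_j|K^j\cap D(0,R)|/(\pi R^2)$ as $R\to\infty$. A covering of finite density is locally finite, and we consider only such coverings.

\begin{definition}
Let $A_1A_2A_3$ be a triangle with all angles less than $120^\circ$. On the side opposite to $A_i$ erect, outwards, an isosceles triangle with apex $B_i$ and apex angle $120^\circ$. The union $H$ of the four triangles is a \textit{capped triangle}. We call $B_i$ a \textit{tip} of $H$. The two sides at $B_i$ are its \textit{legs}, and $s_i$ is their common length.
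\end{definition}

Thus $H$ is a convex hexagon. Its angles $\beta_1,\beta_2,\beta_3$ at $A_1,A_2,A_3$ add up to $2\pi$. These hexagons form the third of Reinhardt's families of tiles \cite{rein}: repeated rotations through $120^\circ$ about the tips produce a tiling of the plane. Put
\[
\omega=\frac{\sqrt3\,(s_1^2+s_2^2+s_3^2)}{|H|}=4\left(1-\frac{|A_1A_2A_3|}{|H|}\right).
\]

\begin{definition}
Let $b_i$ be the outward unit vector along the angle bisector at $B_i$. For $0<\varepsilon<\frac12$ the \textit{truncation} of $H$ is the nonagon
\[
K_\varepsilon=\{x\in H:\ \ip{B_i-x}{b_i}\ge\varepsilon s_i\text{ for }i=1,2,3\}.
\]
\end{definition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.5,line join=round]
\coordinate (A1) at (0,0);
\coordinate (A2) at (3,-0.3);
\coordinate (A3) at (3.05,0.5);
\coordinate (B1) at (3.256,0.086);
\coordinate (B2) at (1.381,1.130);
\coordinate (B3) at (1.413,-1.016);
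\draw[thick,fill=black!12] (A1)--($(B3)!0.2!(A1)$)--($(B3)!0.2!(A2)$)--(A2)
 --($(B1)!0.2!(A2)$)--($(B1)!0.2!(A3)$)--(A3)
 --($(B2)!0.2!(A3)$)--($(B2)!0.2!(A1)$)--cycle;
\draw (A1)--(B3)--(A2)--(B1)--(A3)--(B2)--cycle;
\draw[dashed] (A1)--(A2)--(A3)--cycle;
\node[left] at (A1) {$A_1$};
\node[below right] at (A2) {$A_2$};
\node[above right] at (A3) {$A_3$};
\node[right] at (B1) {$B_1$};
\node[above] at (B2) {$B_2$};
\node[below] at (B3) {$B_3$};
\end{tikzpicture}
\caption{A capped triangle and its truncation}
\label{fig}
\end{figure}

The piece removed at $B_i$ has area $\sqrt3\varepsilon^2s_i^2$ (Figure \ref{fig}). Placing one truncation in each tile, we get
\begin{equation}\label{e:pack}
\delta(K_\varepsilon)\ge |K_\varepsilon|/|H|=1-\omega\varepsilon^2 .
\end{equation}

\begin{definition}
A \textit{star} with centre $B$ and radius $s$ consists of three non-overlapping congruent copies of $H$, each having at $B$ a tip with legs of length $s$. The six legs coincide in pairs and form the three \textit{spokes} of the star.
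\end{definition}

For a given $H$ there are only finitely many stars up to congruence. Each member of a star lies in its angular domain at $B$, so two members meet exactly in a spoke.

\subsection{A counterexample for congruent copies}
\begin{theorem}\label{t:cong}
For every $c<2$ there are convex nonagons $K$, with $\delta(K)$ arbitrarily close to $1$, such that $\vartheta(K)>1+c\sqrt{1-\delta(K)}$.
\end{theorem}

\noindent\textit{Proof of Theorem \ref{t:cong}.}
We may assume that $c>0$. If the angles of $A_1A_2A_3$ are close enough to $0^\circ$, $90^\circ$ and $90^\circ$, then $\omega>c^2$. We fix such a triangle for which $\beta_1,\beta_2,\pi$ are linearly independent over $\Q$. By \eqref{e:pack} it suffices to prove that
\begin{equation}\label{e:cover}
\liminf_{\varepsilon\to0}\frac{\vartheta(K_\varepsilon)-1}{\varepsilon}\ge\omega .
\end{equation}

Consider any covering by copies $K^j$ of $K_\varepsilon$, and let $H^j\supset K^j$ be the corresponding copies of $H$. Let $m(x)\ge1$ be the number of hexagons $H^j$ containing $x$. We define the \textit{excess} of a set $U$ by
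\[
E(U)=\int_U(m(x)-1)\,dx .
\]
We will show that where the excess is small the hexagons nearly form stars, and that each of these near-stars carries an excess proportional to $\varepsilon$.

Let $d$ be the diameter of $H$, and fix $0<\tau<\frac12$. For a star of radius $s$, let $Y$ be the part of the spokes within distance $(1-\tau)s$ of the centre. Choose $0<a<d$ so small that, for every star, each member coincides with its angular domain in the $2a$-neighbourhood of $Y$. The closed $a$-neighbourhood $N$ of $Y$ is the \textit{core} of the star. It lies in the interior of the union of the three members.

Let $\sigma>0$. We say that a tip $B$ of a hexagon $H^j$ is \textit{regular} if there is a star $\{H^j,M,M'\}$ with centre $B$ such that
\begin{itemize}
\item there are hexagons $H^k$ and $H^l$ whose vertices are within $\sigma$ of the corresponding vertices of $M$ and $M'$, respectively;
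\item no hexagon of the covering other than $H^j,H^k,H^l$ meets the core.
\end{itemize}
For each regular tip we fix one such star. Tips of different hexagons are counted as different, even if they are at the same point. The constants in the next three lemmas depend neither on $\varepsilon$ nor on the covering.

\begin{lemma}\label{l:regular}
For every $\sigma>0$ there is a $\kappa>0$ such that every tip $B$ with $E(D(B,3d))<\kappa$ is regular.
\end{lemma}
\begin{proof}
Otherwise there is a sequence of coverings, each with an irregular tip, for which this excess tends to $0$. We may assume that the tip $B$ and its hexagon are the same throughout. The hexagons meeting $D(B,2d)$ lie in $D(B,3d)$, so their number is bounded. Along a subsequence they converge to non-overlapping copies of $H$ which cover $D(B,2d)$.

Take a vertex of one of these copies in the interior of $D(B,2d)$. The angles around it are taken from $\beta_1,\beta_2,\beta_3,\frac{2\pi}3,\pi$, and their sum is $2\pi$. By linear independence, $\beta_1$, $\beta_2$ and $\beta_3$ occur equally often. Hence the angles are either $\beta_1,\beta_2,\beta_3$ or three times $\frac{2\pi}3$. In particular, the vertex is not an inner point of a side of another copy.

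So three tips meet at $B$. Their legs have equal lengths, since the end of a shorter leg would be an inner point of a neighbouring longer one. The three copies therefore form a star. The other limit copies miss the interior of its union, so they have positive distance from its core. Thus $B$ is regular in all late enough coverings of the subsequence, a contradiction.
\end{proof}

\begin{lemma}\label{l:excess}
If $\sigma$ is small enough, then the core $N$ at a regular tip with legs of length $s$ satisfies
\[
E(N)\ge3\sqrt3\,(1-2\tau)\,\varepsilon s^2 .
\]
\end{lemma}
\begin{proof}
Let $B$ be the tip, and renumber the hexagons meeting $N$ as $H^1,H^2,H^3$. On the angle bisector of each member of the star mark the point at distance $a$ from $B$. These points span a triangle in $N$, which is covered by $K^1\cup K^2\cup K^3$. The side opposite to the $p$th vertex misses the $p$th member of the star, so for small $\sigma$ it misses $K^p$. By the Knaster--Kuratowski--Mazurkiewicz lemma there is a point
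\[
P\in K^1\cap K^2\cap K^3 .
\]
The members of the star have only $B$ in common, so $|P-B|\to0$ uniformly as $\sigma\to0$.

Put $\rho=(1-\tau)s$ and $D=D(P,\rho)$. Let $B^p$ be the tip of $H^p$ near $B$, and let $C^p$ be the angular domain of $H^p$ at $B^p$. Let $n,n'$ be the outer unit normals of its legs, and let $y,y'$ be the distances of $P$ from their lines. The vector $n+n'$ points along the bisector and has length $\sqrt3$. Since $P\in K^p$, we obtain
\begin{equation}\label{e:depth}
y+y'=\ip{B^p-P}{n+n'}\ge\sqrt3\,\varepsilon s .
\end{equation}
For small $\sigma$ we also have $y,y'\le\tau s/2$.

The set $C^p\cap D$ contains the sector $(C^p+P-B^p)\cap D$. The area of this sector is $|D|/3$, however $H^p$ is rotated. Let $e$ be the unit vector pointing from $B^p$ along the leg with normal $n$. We have $\ip{e}{n'}=-\frac{\sqrt3}2$ and $\ip{n}{n'}=\frac12$. So on the rectangle
\[
\{P+\xi e+\zeta n:\ y\le\xi\le\rho-y,\ 0<\zeta\le y\}
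\]
we have $0<\ip{x-P}{n}\le y$ and $\ip{x-P}{n'}\le0$. It follows that this rectangle lies in $C^p\cap D$, and that it is disjoint from the sector and from the analogous rectangle along the other leg. Its area is $y(\rho-2y)\ge(1-2\tau)sy$. Adding up the three sectors and the six rectangles, we get from \eqref{e:depth} that
\[
\int_D\left(\mathbf 1_{C^1}+\mathbf 1_{C^2}+\mathbf 1_{C^3}-1\right)\ge3\sqrt3\,(1-2\tau)\,\varepsilon s^2 .
\]

The integrand is positive only at points lying in two of the domains. As $\sigma\to0$, such points of $D$ approach $Y$ uniformly, so for small $\sigma$ they lie in $N$. For small $\sigma$ we also have $C^p\cap N=H^p\cap N$, so on $N$ the integrand equals $m-1\ge0$. Hence the integral is at most $E(N)$.
\end{proof}

\begin{lemma}\label{l:three}
If $\sigma$ is small enough, then a point $x$ with $m(x)\ge2$ lies in the cores of at most three regular tips.
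\end{lemma}
\begin{proof}
Suppose that $x$ lies in the cores at the regular tips $B$ and $B'$. Take two hexagons containing $x$. Both belong to the triple at $B$, and both have a tip within $\sigma$ of $B'$. So two members of the star at $B$ each have a tip within $2\sigma$ of $B'$. Their only common tip is $B$, because the other end of a spoke is not a tip. For small $\sigma$ this forces $|B'-B|\le2\sigma\le a$.

The hexagon of $B'$ therefore meets the core at $B$, so it is one of the three hexagons there. Each of these has only one tip so close to $B$.
\end{proof}

Fix $\sigma$ as in Lemmas \ref{l:excess} and \ref{l:three}, and then $\kappa$ as in Lemma \ref{l:regular}. Below, $C_1,C_2,C_3$ depend only on $H$ and $\tau$. Write $E_R=E(D(0,R+4d))$, and let $\nu(R)$ be the number of hexagons contained in $D(0,R)$.

Cut the plane into squares of diameter $d$. Suppose that a square $Q$ contains an irregular tip, and let $Q^+$ be its $3d$-neighbourhood. Then $E(Q^+)\ge\kappa$, so the number of hexagons meeting $Q$ is at most
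\[
\frac{|Q^+|+E(Q^+)}{|H|}\le C_1E(Q^+).
\]
The sets $Q^+$ have bounded overlap. Hence $D(0,R)$ contains at most $C_2E_R$ irregular tips.

Now sum $3\sqrt3(1-2\tau)\varepsilon s^2$ over all tips of the hexagons contained in $D(0,R)$. By Lemmas \ref{l:excess} and \ref{l:three} the regular tips contribute at most $3E_R$. The irregular ones contribute at most $3C_3\varepsilon E_R$. Therefore
\[
(1-2\tau)\,\omega\varepsilon\,|H|\,\nu(R)\le(1+C_3\varepsilon)E_R .
\]
We also have $|H|\nu(R)\ge\pi(R-d)^2$ and $|H|\nu(R+5d)\ge\pi R^2+E_R$. Letting $R\to\infty$, we see that the density of $\{K^j\}$ is at least
\[
(1-\omega\varepsilon^2)\left(1+\frac{(1-2\tau)\,\omega\varepsilon}{1+C_3\varepsilon}\right).
\]
The covering was arbitrary. Letting $\varepsilon\to0$ and then $\tau\to0$ gives \eqref{e:cover}.
\qed

\subsection{A counterexample for translates}
\begin{theorem}\label{t:trans}
For every $0<c<\sqrt2$ there are convex nonagons $K$, with $\delta_L(K)$ arbitrarily close to $1$, such that
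\[
\vartheta_L(K)\ge\vartheta_T(K)>1+c\sqrt{1-\delta_L(K)} .
\]
\end{theorem}
\begin{proof}
Let $A_1A_2A_3$ be equilateral. Then $H$ is a regular hexagon and $\omega=2$. Since $H$ is a lattice tile, $\delta_L(K_\varepsilon)\ge1-2\varepsilon^2$.

In the proof of \eqref{e:cover} the independence of the angles was used only in Lemma \ref{l:regular}, to see that the limit copies around a tip form a star. For translates of the regular hexagon this is true as well. Indeed, three angles of $120^\circ$ must meet at the tip. They differ by rotations through $120^\circ$, so they are translates of the angles of $H$ at its three tips. The rest of the proof is unchanged, and it gives $\vartheta_T(K_\varepsilon)\ge1+(2-o(1))\varepsilon$.
\end{proof}

\section{The optimal bound for lattices and translates}
We now show that the constant in Theorem \ref{t:trans} cannot be increased.

\begin{theorem}\label{t:upper}
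Every convex disk $K$ satisfies
\[
\sqrt{\vartheta_L(K)}\le1+\sqrt{\tfrac12\bigl(1-\delta_L(K)\bigr)},
\]
and the same holds for $\vartheta_T$ and $\delta_T$. In neither case can $\frac12$ be replaced by a smaller number.
\end{theorem}

\noindent\textit{Proof of Theorem \ref{t:upper}.}
The nonagons in the proof of Theorem \ref{t:trans} show that $\frac12$ is optimal. We have $\vartheta_T\le\vartheta_L$, and $\delta_T=\delta_L$ by a theorem of Rogers \cite{rog}, so it is enough to treat lattices. Both $\delta_L$ and $\vartheta_L$ are affine invariant and continuous in the Hausdorff metric (see \cite{kup13}). We may therefore assume that $K$ is strictly convex. Write $\delta=\delta_L(K)$.

By a theorem of Minkowski (see \cite{gl}), applied to $K-K$, there is a densest packing lattice $\Lambda$ with a basis $\lambda_1,\lambda_2$ such that $K$, $K+\lambda_1$ and $K+\lambda_2$ touch each other. After a linear transformation, $\Lambda$ has determinant $1$ and $0,\lambda_1,\lambda_2$ span an equilateral triangle. Then $|K|=\delta$. Translate this triangle so that its centre is $0$, and call its vertices $v_1,v_2,v_3$, in counterclockwise order. Then
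\[
\sum_iv_i=0,\qquad \sqrt3\sum_iv_iv_i^{\mathsf T}=I,\qquad \det(v_i,v_{i+1})=\tfrac13 .
\]

For either sign, the three members $K_i^\pm=K\pm(v_1-v_i)$ of the packing touch each other. Let $T_\pm$ be the triangle spanned by their points of contact, and put
\[
G_\pm=T_\pm\setminus(K_1^\pm\cup K_2^\pm\cup K_3^\pm).
\]

\begin{lemma}\label{l:gaps}
$|G_+|+|G_-|\le1-\delta$.
\end{lemma}
\begin{proof}
It suffices to show that the sets $G_\pm+\lambda$, $\lambda\in\Lambda$, are disjoint from the packing and from each other.

Each side of $T_+$ is a chord of one of the $K_i^+$. So $G_+$ is open, and it is a union of bounded components of the complement of this triple. Suppose that a fourth member of the packing meets $G_+$. Its interior misses the boundary of $T_+$, so it lies in $T_+$. Being a translate of $K$, it contains a translate of a side of $T_+$. The only such segment in $T_+$ is the side itself, which contradicts strict convexity. The same argument applies to $G_-$.

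Thus every component of $G_\pm+\lambda$ is a component of the complement of the whole packing. If two of these sets met, some bounded open set $W$ would be a component of the complement of each of two different triples. Let $U$ be the union of their common members, of which there are at most two. Different members of the packing share at most one point, so the boundary of $W$ has only finitely many points outside $U$. From a point of $W$ each member of $U$ is seen at an angle less than $\pi$. Hence some ray from that point misses the boundary of $W$, which is impossible.
\end{proof}

For $2\times2$ matrices put $\ip{X}{L}=\tr(X^{\mathsf T}L)$. Let $\F_\pm$ be the set of matrices $L$ for which the triangle with vertices $\pm Lv_1,\pm Lv_2,\pm Lv_3$ (all with the same sign) has a translate in $K$. These are compact convex sets with $0$ in their interiors.

The \textit{vectors of} a matrix $X$ are $f_i=\sqrt3Xv_i$, $i=1,2,3$. They satisfy
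\begin{equation}\label{e:vectors}
\sum_if_i=0,\qquad\sum_i\ip{f_i}{Lv_i}=\ip XL,\qquad\det(f_i,f_{i+1})=\det X .
\end{equation}
Every triple of points has the form $(\pm Lv_i+t)_{i}$. So, if $h$ is the support function of $K$, then
\begin{equation}\label{e:support}
\max_{L\in\F_\pm}\ip XL=\sum_ih(\pm f_i).
\end{equation}

\begin{lemma}\label{l:hole}
For every matrix $X$,
\[
\tr X-\max_{L\in\F_\pm}\ip XL\le\sqrt{2\,|G_\pm|\,\lvert\det X\rvert}.
\]
\end{lemma}
\begin{proof}
We treat the sign $+$; for the other one replace $v_i$ by $-v_i$. Denote the left-hand side by $\gamma$, and assume that $\gamma>0$. By \eqref{e:vectors} and \eqref{e:support}, the affine functions
\[
\ell_i(x)=\gamma^{-1}\bigl(\ip{f_i}{x-v_1+v_i}-h(f_i)\bigr)
\]
add up to $1$. Moreover $\ell_i\le0$ on $K_i^+$.

Let $c_k$ be the point of contact of the two members other than $K_k^+$. The matrix $(\ell_i(c_k))_{i,k}$ has non-positive entries off the diagonal, and its column sums are $1$. Such a matrix is invertible and has a non-negative inverse. By invertibility, $(\ell_1,\ell_2,\ell_3)$ is a system of barycentric coordinates in the plane. By non-negativity, the open triangle $Z=\{\ell_1,\ell_2,\ell_3>0\}$ lies in $\conv\{c_1,c_2,c_3\}=T_+$. So $Z\subset G_+$, and
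\[
|G_+|\ge|Z|=\frac{\gamma^2}{2\lvert\det(f_1,f_2)\rvert}=\frac{\gamma^2}{2\lvert\det X\rvert}.\qedhere
\]
\end{proof}

Consider the matrices in $\F_+\cap\F_-$ whose symmetric part is positive semidefinite. Among them choose $L$ so that the symmetric part $P$ has maximal determinant. Then $P$ is positive definite. Put $\mu=\sqrt{\det P}$. If the antisymmetric part of $L$ has off-diagonal entries $\pm r$, then
\[
\det L=\mu^2+r^2\ge\mu^2 .
\]
After a translation of $K$, there is a vector $t$ such that $K$ contains all six points $\pm u_i$, where $u_i=Lv_i+t$.

\begin{lemma}\label{l:cover}
$K+L\Lambda$ is a covering. Consequently $\vartheta_L(K)\le\delta/\mu^2$.
\end{lemma}
\begin{proof}
Let $S=\conv\{\pm u_1,\pm u_2,\pm u_3\}\subset K$ and $T=\conv\{u_1,u_2,u_3\}$. The convex set $S+u_i$ contains $0$, $u_i$ and the midpoints $(u_i+u_j)/2$. Every point of $T$ lies on a segment joining $0$ to a boundary point of $T$. So the three sets $S+u_i$ cover $T$, and $S+L\Lambda$ contains $T-u_1$. By symmetry it contains $u_1-T$ as well. The translates of these two triangles by $L\Lambda$ tile the plane.
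\end{proof}

Put $X=\mu P^{-1}$. This matrix is positive definite with determinant $1$, so $\tr X\ge2$. It is a positive multiple of the gradient at $L$ of the function we maximised. Hence the maximum of $\ip X\cdot$ over the convex set $\F_+\cap\F_-$ is attained at $L$, where it equals $2\mu$.

If two convex sets have a common interior point, then the normal cone of their intersection is the sum of their normal cones \cite[Corollary 23.8.1]{rock}. So we can write $X=X_++X_-$, where $L$ maximises $\ip{X_\pm}{\cdot}$ over $\F_\pm$.

\begin{lemma}\label{l:det}
We have $\det X_\pm\ge0$ and $\det X_++\det X_-\le1$.
\end{lemma}
\begin{proof}
Let $f_i^\pm$ be the vectors of $X_\pm$. By \eqref{e:vectors} and \eqref{e:support},
\[
\sum_i\ip{\pm f_i^\pm}{\pm u_i}=\sum_ih(\pm f_i^\pm).
\]
Since $\pm u_i\in K$, equality holds term by term. As $K$ contains both $u_j$ and $-u_j$, it follows that
\[
|\ip{f_i^\pm}{u_j}|\le\ip{f_i^\pm}{u_i}\qquad\text{for all }i,j.
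\]

We have $\sum_i\det(u_i,u_{i+1})=\det L>0$, so after a cyclic renumbering $\det(u_1,u_2)>0$. If $f\in\{f_1^+,f_1^-\}$ and $g\in\{f_2^+,f_2^-\}$, then
\[
\det(f,g)\det(u_1,u_2)=\ip f{u_1}\ip g{u_2}-\ip f{u_2}\ip g{u_1}\ge0 .
\]
So all four terms in the expansion of $1=\det X=\det(f_1^++f_1^-,\,f_2^++f_2^-)$ are non-negative. Two of them are $\det X_+$ and $\det X_-$.
\end{proof}

Apply Lemma \ref{l:hole} to $X_+$ and $X_-$, and add the two inequalities. By the Cauchy--Schwarz inequality and Lemmas \ref{l:gaps} and \ref{l:det},
\[
2-2\mu\le\tr X-\ip XL\le\sqrt{2|G_+|\det X_+}+\sqrt{2|G_-|\det X_-}\le\sqrt{2(1-\delta)} .
\]
Thus $\mu\ge1-\eta$, where $\eta=\sqrt{(1-\delta)/2}$. Lemma \ref{l:cover} now gives
\[
\vartheta_L(K)\le\frac{1-2\eta^2}{(1-\eta)^2}\le\frac{(1-\eta^2)^2}{(1-\eta)^2}=(1+\eta)^2,
\]
as required.
\qed

\section{Open problems}
In Ismailescu's form, Theorem \ref{t:upper} reads $\vartheta_L\le1+\sqrt{2(1-\delta_L)}+\frac12(1-\delta_L)$. We expect that the last term is not needed.

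\begin{conjecture}
Every convex disk $K$ satisfies $\vartheta_L(K)\le1+\sqrt{2(1-\delta_L(K))}$.
\end{conjecture}

Straight cuts are optimal to first order, but curved ones may do better for a fixed density.

\begin{question}
Cut three alternate corners off a regular hexagon along a concentric circle. If the cuts are small, does the resulting disk maximise $\vartheta_L$ among all convex disks with the same $\delta_L$?
\end{question}

Every capped triangle has $\omega<4$, so the proof of Theorem \ref{t:cong} gives no constant beyond $2$.

\begin{question}
Does $\vartheta(K)\le1+2\sqrt{1-\delta(K)}$ hold for every convex disk $K$? If not, does it hold with some larger constant?
\end{question}

\end{document}
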